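# Polynomial kernels for distance-hereditary and ptolemaic edge modification problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph $G$ and an integer $k$, the editing problem for a graph class asks whether $G$ can be brought into the class by changing the adjacency of at most $k$ pairs of vertices. The deletion and completion problems allow only edge removals and only edge additions, respectively. Guillemot, Paul and Perez used modular decomposition to obtain cubic vertex kernels for the three problems on cographs. For distance-hereditary graphs, which play the same role for split decomposition, the existence of a polynomial kernel was left open for all three problems in the survey of Crespelle, Drange, Fomin and Golovach. We settle this question: distance-hereditary editing, deletion and completion have kernels with $O(k^3)$ vertices. We prove the same bound for ptolemaic graphs. To our knowledge these are the first polynomial kernels for ptolemaic editing and deletion, and they improve the known $O(k^4)$ vertex kernel for ptolemaic completion.

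## 1 Introduction

Edge modification problems measure how far a graph is from a prescribed class. They arise when a graph that should have some structure, such as that of a tree, is built from data containing a few errors. Most of them are NP-hard, and the number of errors is the natural parameter. For a graph class $\mathcal G$, we consider the following problem.

> **$\mathcal G$ Editing**
> **Input:** A graph $G=(V,E)$.
> **Parameter:** An integer $k\ge 0$.
> **Question:** Is there a set $F$ of at most $k$ pairs of vertices such that $G\triangle F=(V,E\triangle F)$ belongs to $\mathcal G$?

In **$\mathcal G$ Deletion** we require $F\subseteq E$, and in **$\mathcal G$ Completion** we require $F\cap E=\emptyset$.

These problems may have no polynomial kernel, even when $\mathcal G$ is defined by a single forbidden induced subgraph [3, 14]. Many of the positive results concern classes with a tree-like decomposition. Guillemot, Paul and Perez [11] gave cubic vertex kernels for cographs, and the bound for editing was later lowered to $O(k^2\log k)$ [6]. Polynomial kernels are also known for 3-leaf powers [2], trivially perfect graphs [8], and block and strictly chordal graphs [9]. Crespelle, Gras and Perez [5] obtained an $O(k^4)$ vertex kernel for completion to ptolemaic graphs.

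All these classes are contained in the class of *distance-hereditary* graphs, which are the graphs of rank-width at most one. Kim and Kwon [13] gave a polynomial kernel for *vertex* deletion to this class. For the three edge modification problems, the survey [4] records the existence of polynomial kernels as open. It also asks for faster parameterized algorithms than those that follow from general theorems.

We prove that editing, deletion and completion to distance-hereditary graphs, and to ptolemaic graphs, have kernels with $O(k^3)$ vertices (Theorem 3.9). All six problems can therefore be solved in time $2^{O(k\log k)}+n^{O(1)}$.

We follow the scheme of [11]. One first shrinks modules. The vertices touched by a solution then cut the decomposition tree of the modified graph into $O(k)$ paths, and it remains to bound their length. For cographs, a long path yields a sunflower of $P_4$'s, which forces a modification. For distance-hereditary graphs no particular modification need be forced, since a long induced cycle can be broken anywhere. We show instead that a long path has an untouched piece near each end, and that such a piece forces a split in the modified graph. The part between the two splits can then be exchanged for a shorter one. As in the kernels of [2, 9], the exchange must preserve a minimum cut.

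**Outline of the paper.** Section 2 collects the facts we need about splits. We then reduce modules (Section 3.1), study the long paths, which we call threads (Section 3.2), and shorten them (Section 3.3). The size of a reduced instance is bounded in Section 3.4.

## 2 Preliminaries

### 2.1 Notations

Graphs are finite and simple, and $n$ is the number of vertices. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex. For a vertex set $S$, we write $G[S]$ for the induced subgraph and $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. We abbreviate $S\cup\{v\}$ to $S+v$. Disjoint sets $A$ and $B$ are *complete* to each other if all pairs of $A\times B$ are edges.

A *module* is a set $M$ that is complete to $N(M)$. Two vertices are *twins* if they form a module. The *quotient* of a partition into modules is the graph obtained by keeping one vertex of each part. A *cograph* is a graph with no induced $P_4$.

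### 2.2 Fixed parameter complexity and kernelization

A *kernel with $f(k)$ vertices* is a polynomial time algorithm that turns an instance $(G,k)$ into an equivalent instance $(G',k')$ with $k'\le k$ and at most $f(k)$ vertices. A reduction rule is *safe* if it produces an equivalent instance.

Throughout, $\mathcal G$ is the class of distance-hereditary graphs or the class of ptolemaic graphs, and one of the three modification problems is fixed. A *solution* is a set $F$ of at most $k$ pairs, of the kind that the problem permits, with $G\triangle F\in\mathcal G$. A vertex is *affected* if it lies in a pair of $F$, and a set is affected if it contains an affected vertex. There are at most $2k$ affected vertices.

### 2.3 Splits and distance-hereditary graphs

A *split* is a bipartition $(X,Y)$ of the vertex set such that the edges between $X$ and $Y$ form a set $A\times B$ with $A\subseteq X$ and $B\subseteq Y$. We put no condition on the sizes of these sets. If $A$ and $B$ are nonempty, we call $(A,B)$ a *frontier*. Equivalently, a frontier is a pair of disjoint nonempty sets, complete to each other, that are joined by no path once the edges of $A\times B$ are removed.

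A graph is *distance-hereditary* if its connected induced subgraphs preserve distances. The *gem* is a $P_4$ with a universal vertex. The *house* is a $C_4$ and a triangle sharing an edge. The *domino* consists of two $C_4$'s sharing an edge.

**Theorem 2.1** ([1, 15]). *For a graph $G$ with at least two vertices, the following are equivalent.*

1. *$G$ is distance-hereditary.*
2. *$G$ has no induced gem, house, domino, or cycle of length at least five.*
3. *$G$ has a* decomposition tree: *a tree whose leaves are the vertices of $G$, whose other nodes have degree three, and each of whose edges separates the leaves into a split of $G$.*

The *ptolemaic* graphs are the chordal distance-hereditary graphs [12], that is, the distance-hereditary graphs with no induced $C_4$. Both classes can be recognized in polynomial time. Both are closed under taking induced subgraphs, taking disjoint unions and adding a vertex of degree one.

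Let $G_1,G_2$ be disjoint graphs, with $x_1\in V(G_1)$ and $x_2\in V(G_2)$. Their *composition at $(x_1,x_2)$* is obtained by making $N(x_1)$ complete to $N(x_2)$ and deleting $x_1$ and $x_2$ (see [7]).

**Lemma 2.2** (Folklore). *Let $G_1,G_2\in\mathcal G$. In the ptolemaic case, assume that $N(x_1)$ or $N(x_2)$ is a clique. Then the composition at $(x_1,x_2)$ belongs to $\mathcal G$.*

*Proof.* Suppose that the composition contains a forbidden induced subgraph $\Gamma$. If at most one vertex of $\Gamma$ comes from $G_2$, then $\Gamma$, being connected, is isomorphic to an induced subgraph of $G_1$. The symmetric statement also holds. So $\Gamma$ has a split with at least two vertices on each side. The gem, the house, the domino and the cycles of length at least five have no such split. For $C_4$, the sides must be the two non-adjacent pairs, and then neither $N(x_1)$ nor $N(x_2)$ is a clique. ∎

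Call a graph, or a vertex set inducing it, *tame* if adding a universal vertex gives a graph of $\mathcal G$. The tame graphs are the cographs in the distance-hereditary case, and the $C_4$-free cographs in the ptolemaic case. To *substitute* a graph $J$ for a vertex $x$ is to replace $x$ by a module inducing $J$, with neighbourhood $N(x)$. This is a composition with $J$ plus a universal vertex, so Lemma 2.2 gives the following.

**Observation 2.3.** *Substituting a tame graph $J$ for a vertex $x$ preserves membership in $\mathcal G$, provided that in the ptolemaic case $J$ or $N(x)$ is a clique.*

## 3 Polynomial kernels for distance-hereditary and ptolemaic modification problems

None of our rules changes $k$.

### 3.1 Module based reduction rules

Start with the partition of $V$ into singletons. As long as two parts are twins in the quotient and their union is tame, merge them. The resulting parts are tame modules, which we call *bags*. We denote the quotient by $G^*$. The bags are recomputed after every application of a rule.

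**Observation 3.1.** *If two bags are twins in $G^*$, then we are in the ptolemaic case, the bags are adjacent, and their union contains an induced $C_4$.*

Indeed, the union is a cograph, and a disjoint union of tame graphs is tame.

The next lemma uses the exchange argument of [11].

**Lemma 3.2.** *Let $M$ be a tame module, and in the ptolemaic case assume that $M$ is a clique. If $(G,k)$ has a solution, then it has a solution $F$ that contains no pair inside $M$ and such that $M$ is a module of $G\triangle F$.*

*Proof.* Given a solution, choose $x\in M$ with the fewest modified pairs towards $V\setminus M$. Delete $M\setminus\{x\}$ from the modified graph and substitute $G[M]$ for $x$. The result is in $\mathcal G$ by Observation 2.3. Every vertex of $M$ now undergoes the same modifications towards $V\setminus M$ as $x$. These are permitted, and the total number of modifications has not increased. ∎

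**Rule 1.** Delete a connected component that belongs to $\mathcal G$.

**Rule 2.** Let $M$ and $M'$ be bags with $N(M)=M'$. In the ptolemaic case, assume that $M'$ is a clique. Delete $M$.

**Rule 3** (distance-hereditary case). If a bag has more than $k+1$ vertices, delete all but $k+1$ of them.

In the ptolemaic case, Lemma 3.2 covers only cliques, so large bags need more care. We distinguish two cases according to the number of disjoint non-adjacent pairs, as Dumas and Perez [8] do for trivially perfect graphs. Two adjacent vertices of a bag have comparable closed neighbourhoods, since otherwise the bag would contain an induced $P_4$ or $C_4$.

**Rule 4** (ptolemaic case). Let $M$ be a bag with at least $8k+3$ vertices. Take a maximal family of disjoint non-adjacent pairs in $M$.

* (a) If it has at least $2k+1$ pairs, select $2k+1$ of them and delete a vertex $v\in M$ outside the selected pairs.
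* (b) Otherwise, the uncovered vertices form a clique of size at least $4k+3$. Extend it to a maximal clique $W$ of $G[M]$, order $W$ by decreasing closed neighbourhoods, and delete its $(2k+2)$-th vertex $v$.

**Lemma 3.3.** *Rules 1, 2 and 3 are safe.*

*Proof.* Deleting vertices preserves positive instances, so it suffices to extend a solution of the reduced instance. For Rule 1 this is immediate.

For Rule 2, apply Lemma 3.2 to $M'$ in $G-M$. In the modified graph, keep one vertex $x$ of $M'$ and attach a new vertex $y$ of degree one to it. Substitute $G[M]$ for $y$, and then $G[M']$ for $x$. By Observation 2.3 the result is in $\mathcal G$, so the same pairs form a solution for $G$.

For Rule 3, apply Lemma 3.2 to the $k+1$ remaining vertices. They all undergo the same modifications, so none of them is affected. Keep one of them and substitute the original bag for it. ∎

**Lemma 3.4.** *Rule 4 is safe.*

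*Proof.* Again only one direction needs a proof. Let $F$ be a solution for $G-v$, and let $H=(G-v)\triangle F$.

In case (a), some selected pair $\{p,q\}$ is unaffected. As $H$ has no induced $C_4$, the set $N_G(M)$ is a clique of $H$. Keep only $p$ from $M$ and substitute $G[M]$ for it. This gives a solution for $G$ contained in $F$.

In case (b), there are unaffected vertices $u,u'\in W$ with $u$ before $v$ and $u'$ after $v$. Let $P$ be the segment of $W$ from $u$ to $u'$ inclusive, and put
$$D=N_G[u]\setminus N_G[u']\subseteq M\setminus W,\qquad Q=N_G[u']\setminus P.$$
In $G$, every vertex of $P$ has neighbourhood $Q$ outside $P\cup D$. If $D=\emptyset$, add $v$ to $H$ as an adjacent twin of $u$, and we are done. So assume $D\ne\emptyset$.

We first show that in $G$ all vertices of $D$ have the same neighbourhood $S_0\subseteq Q$ outside $P\cup D$. Each $d\in D$ is adjacent to $u$ and not to $u'$, so $N_G[d]\subseteq N_G[u]=P\cup D\cup Q$. Let $z\in Q$ have a neighbour in $D$. If $z\notin M$, then $z$ is complete to $D$. If $z\in M$, then $N_G[z]\supsetneq N_G[u']\supseteq W$. By maximality, $z$ lies in $W$, and it comes before $u'$. Since $z\notin P$, it comes before $u$ and is again complete to $D$.

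Choose $d\in D$ with the fewest pairs of $F$ towards $V\setminus(P\cup D)$. Put $S=N_H(d)\cap Q$ and $O=H-(P\cup D)$. Let $H'$ be obtained from the disjoint union of $O$ and $G[P\cup D]$ by making $P$ complete to $Q$ and $D$ complete to $S$. For every $z\in S\triangle S_0$, the pair $dz$ belongs to $F$. Hence $H'$ arises from $G$ by at most $|F|$ permitted modifications. It remains to prove that $H'$ is ptolemaic. We use three facts about $H$.

* The set $S$ is a clique, as it is complete to the non-adjacent vertices $d$ and $u'$.
* The set $S$ is complete to $Q\setminus S$. If $s\in S$ and $q\in Q\setminus S$ were non-adjacent, the path $d,s,u',q$ would form a gem with $u$.
* No path of $O$ joins $S$ to $Q\setminus S$ without using an edge between these sets. A shortest such path has its interior outside $Q$ and forms an induced cycle with the edge between its ends. By chordality it has the form $s,p,q$. If $p$ is adjacent to $d$, the path $p,d,u,u'$ forms a gem with $s$. Otherwise the path $p,q,u,d$ does.

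So $O$ has a split $(X,Y)$ with $S\subseteq X$ and $Q\setminus S\subseteq Y$, whose crossing edges are $S\times(Q\setminus S)$. One side may be empty.

Let $T$ be obtained from the tame graph $G[P\cup D]$ by adding a universal vertex $a$ and then an adjacent twin $b$ of $u'$. It is ptolemaic. Compose $T$ with a copy of $H[Y+u]$ at $(b,u)$, and then with a copy of $H[X+u]$ at $(a,u)$. The result is $H'$. Lemma 2.2 applies to both compositions, because $N_T(b)=P+a$ and $S$ are cliques. ∎

### 3.2 Threads

The following notion describes an unaffected path in a decomposition tree. It is related to Ganian's description of the graphs of linear rank-width one [10].

Let $\tau_1\cdots\tau_m$ be a word over the alphabet $\{\mathsf K,\mathsf L,\mathsf R,\mathsf C\}$, and put $\tau_0=\tau_{m+1}=\mathsf K$. Two indices $h<j$ are *linked* if $\tau_h\ne\mathsf L$, $\tau_j\ne\mathsf R$, and no letter strictly between them is $\mathsf C$.

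**Definition 3.5.** A *thread* with word $\tau_1\cdots\tau_m$ is a sequence $(V_0,\dots,V_{m+1})$ of disjoint nonempty vertex sets such that each *inner set* $V_i$, $1\le i\le m$, is a module whose neighbourhood is the union of the sets $V_j$ with $j$ linked to $i$.

The definition constrains only the pairs that meet an inner set. In particular, a thread of $G$ whose inner sets are unaffected is also a thread of $G\triangle F$. Reversing a thread and exchanging $\mathsf L$ with $\mathsf R$ gives a thread.

For $0\le i\le m$, define two sets:

* $A_i$ is the union of the $V_h$ with $h\le i$, $\tau_h\neq\mathsf L$ and no $\mathsf C$ among $\tau_{h+1},\dots,\tau_i$;
* $B_i$ is the union of the $V_j$ with $j>i$, $\tau_j\ne\mathsf R$ and no $\mathsf C$ among $\tau_{i+1},\dots,\tau_{j-1}$.

These sets are nonempty. Indices $h\le i<j$ are linked exactly when $V_h\subseteq A_i$ and $V_j\subseteq B_i$. With $A_0=V_0$ and $B_m=V_{m+1}$, the definitions are equivalent to the following table.

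| $\tau_i$ | $A_i$ | $B_{i-1}$ | $N(V_i)$ |
|---|---|---|---|
| $\mathsf K$ | $A_{i-1}\cup V_i$ | $B_i\cup V_i$ | $A_{i-1}\cup B_i$ |
| $\mathsf L$ | $A_{i-1}$ | $B_i\cup V_i$ | $A_{i-1}$ |
| $\mathsf R$ | $A_{i-1}\cup V_i$ | $B_i$ | $B_i$ |
| $\mathsf C$ | $V_i$ | $V_i$ | $A_{i-1}\cup B_i$ |

The *model* of a thread is the graph on its inner sets and two vertices $a\in V_0$ and $b\in V_{m+1}$. Its edges are those of $G$, except that $ab$ is an edge if and only if the word has no $\mathsf C$. The thread is *clean* if its model belongs to $\mathcal G$.

For $i<j$, the sequence $(A_i,V_{i+1},\dots,V_j,B_j)$ is a thread, called a *subthread*. Its model is isomorphic to an induced subgraph of the original model, so subthreads of clean threads are clean.

A word is *reduced* if it has none of the factors $\mathsf{KK},\mathsf{LL},\mathsf{RR},\mathsf{CL},\mathsf{RC}$. The next lemma shows that a thread of constant length with a reduced word already separates the whole graph.

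**Lemma 3.6.** *Let $H$ be a distance-hereditary graph with a thread whose word is reduced and has length $40$. Then $(A_i,B_i)$ is a frontier of $H$ for some $i$.*

*Proof.* The word has four letters $\mathsf C$, or a factor of length $10$ without $\mathsf C$.

*Case 1: there are four letters $\mathsf C$.* Let $p<q<r<s$ be four successive positions of $\mathsf C$. We show that $(A_q,B_q)$ is a frontier. The edges between $V_p\cup\dots\cup V_q$ and $V_{q+1}\cup\dots\cup V_s$ are exactly those of $A_q\times B_q$. Among $V_p,\dots,V_s$, only $V_p$ and $V_s$ have neighbours outside $I=V_p\cup\dots\cup V_s$.

Hence a path from $A_q$ to $B_q$ avoiding $A_q\times B_q$ contains a path from $V_p$ to $V_s$ with its interior outside $I$. Take a shortest path of the latter kind. It has length at least two, as $p$ and $s$ are not linked. Together with a vertex of $V_q$ and a vertex of $V_r$, it induces a cycle of length at least five, a contradiction.

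*Case 2: some factor of length $10$ has no $\mathsf C$.* Let $(A,V_{i+1},\dots,V_{i+10},B)$ be the corresponding subthread, and let $O$ be $H$ minus these ten inner sets. It suffices to show that $(A,B)$ is a frontier of $O$. Indeed, putting the ten sets on the side of $B$ then gives a split of $H$ with frontier $(A_i,B_i)$.

If $(A,B)$ is not a frontier of $O$, then one of the following holds.

* (α) Some $a\in A$ and $b\in B$ are non-adjacent.
* (β) $A$ is complete to $B$, and $O$ has a path from $A$ to $B$ avoiding $A\times B$.

In case (β), take a shortest such path $a,p_1,\dots,p_\ell,b$. Its interior lies outside $A\cup B$, and so has no neighbour in the ten sets. The path forms an induced cycle with the edge $ab$, so $\ell\in\{1,2\}$.

Suppose first that the factor has two letters $\mathsf K$. As it is reduced, it has $\mathsf{KLK}$ or $\mathsf{KRK}$ as a subsequence. By symmetry we assume the former, and take vertices $u,d,u'$ from the three sets, in this order. Then $u$ is adjacent to $d$ and $u'$, which are non-adjacent. The vertex $a$ is adjacent to all three, and $b$ to $u$ and $u'$ only.

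* In case (α), the path $d,a,u',b$ forms a gem with $u$.
* In case (β) with $\ell=1$, the path $p_1,b,u,d$ forms a gem with $a$.
* In case (β) with $\ell=2$, the vertices $a,p_1,p_2,b,u$ induce a house.

Otherwise the factor has at most one $\mathsf K$. Five consecutive letters then alternate between $\mathsf L$ and $\mathsf R$, and so contain $\mathsf{RLRL}$. Take vertices $r,l,r',l'$ from these four sets. The edges among them are $rl$, $rl'$ and $r'l'$. Among these four vertices, $a$ is adjacent to $l,l'$ only, and $b$ to $r,r'$ only.

* In case (α), the six vertices induce a domino.
* In case (β), the cycle $a,l,r,b$ and the path induce a house if $\ell=1$, and a domino if $\ell=2$.

Every case contradicts Theorem 2.1. ∎

We also need to find threads efficiently. A bag is *regular* if it has degree at least two in $G^*$ and has no twin in $G^*$. A thread is *regular* if its inner sets are regular bags and its two end sets are unions of bags.

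**Lemma 3.7.** *The word of a regular thread is reduced. The regular threads with $m\ge2$ can be listed in polynomial time.*

*Proof.* We work in $G^*$, where $V_i=\{v_i\}$. By the table, a factor $\mathsf{KK}$, $\mathsf{LL}$ or $\mathsf{RR}$ gives two twins, and a factor $\mathsf{CL}$ or $\mathsf{RC}$ gives a vertex of degree one. So the word is reduced.

We show that $v_1,v_2,\tau_1,\tau_2$ and $m$ determine the thread. Each of the first two letters determines one of the sets $A_1$, $B_1$ and $A_1\cup B_1$:

| | $\mathsf K$ | $\mathsf L$ | $\mathsf R$ | $\mathsf C$ |
|---|---|---|---|---|
| $\tau_1$ | $A_1\cup B_1=N[v_1]$ | $A_1=N(v_1)$ | $B_1=N(v_1)$ | $A_1=\{v_1\}$ |
| $\tau_2$ | $A_1\cup B_1=N[v_2]$ | $A_1=N(v_2)$ | $B_1=N(v_2)$ | $B_1=\{v_2\}$ |

Since $\tau_1\tau_2$ is reduced, two different sets among the three are determined. As $A_1$ and $B_1$ are disjoint, both are determined, and then so is $A_0$.

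Suppose that $(A_i,B_i)$ is known and $i<m$. If $|B_i|=1$, then $\tau_{i+1}=\mathsf C$ and $B_i=\{v_{i+1}\}$. This is because $\mathsf K$ and $\mathsf L$ require $|B_i|\ge2$, and $\mathsf R$ would give a vertex of degree one. If $|B_i|\ge2$, then $v_{i+1}$ is a regular vertex $v$ satisfying one of the following conditions:

* ($\mathsf K$) $v\in B_i$ and $N[v]=A_i\cup B_i$;
* ($\mathsf L$) $v\in B_i$ and $N(v)=A_i$;
* ($\mathsf R$) $v\notin A_i\cup B_i$ and $N(v)=B_i$.

Two vertices satisfying the same condition are twins. Conditions ($\mathsf K$) and ($\mathsf L$) cannot both be met, since they ask for a universal vertex and an isolated vertex of $G^*[B_i]$. If ($\mathsf R$) is met, then every vertex of $B_i$ has a neighbour outside $A_i\cup B_i$, which excludes ($\mathsf K$) and ($\mathsf L$).

Thus $v_{i+1}$ and $\tau_{i+1}$ are unique, and they determine $(A_{i+1},B_{i+1})$. We can therefore build at most $16n^3$ candidate sequences and test each against Definition 3.5. ∎

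### 3.3 Thread based reduction rules

Put $\mu=42(2k+1)$. The first $\mu$ and the last $\mu$ inner sets of a thread are its *margins*.

**Rule 5.** If a clean regular thread has $2\mu+1$ inner sets and its word has no $\mathsf C$, delete $V_{\mu+1}$.

**Rule 6.** Suppose that a clean regular thread has indices $\mu<s<t\le m-\mu$ with $\tau_s=\tau_t=\mathsf C$ and $t-s-1\ge 3k+5$. Let $\lambda$ be the minimum size of an edge cut separating $V_s$ from $V_t$ in $G[V_s\cup\dots\cup V_t]$. Delete $V_{s+1},\dots,V_{t-1}$ and all edges between $V_s$ and $V_t$. Add four cliques $W_1,W_2,W_3,W_4$ of respective sizes
$$k+1,\qquad 1,\qquad \min\{\lambda,k+1\},\qquad k+1,$$
and make consecutive sets of the sequence $V_s,W_1,W_2,W_3,W_4,V_t$ complete to each other.

Successive positions of $\mathsf C$ are linked, so $\lambda\ge1$. Rule 6 adds at most $3k+4$ vertices, so it decreases the number of vertices.

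**Lemma 3.8.** *Rules 5 and 6 are safe.*

*Proof.* Each rule leaves a clean thread with the same margins and end sets. For Rule 5, the new model is an induced subgraph of the old one. For Rule 6, give the new cliques the letter $\mathsf C$. The new model is then a composition of three graphs:

* the part of the old model up to $V_s$, with one neighbour of $V_s$ from the right;
* the path of cliques $W_1,\dots,W_4$, with one more vertex at each end;
* the part of the old model from $V_t$ on, with one neighbour of $V_t$ from the left.

All three are in $\mathcal G$, and $W_1$ and $W_4$ are cliques, so Lemma 2.2 applies.

Let $G$ and $G'$ be the graphs before and after the application of the rule, *in either order*. Let $F$ be a solution for $G$, and put $H=G\triangle F$. We construct a solution for $G'$. Indices refer to the thread of $G$.

The left margin consists of $2k+1$ disjoint runs of $42$ consecutive inner sets, and one of these runs is unaffected. Its first $40$ sets are the inner sets of a thread of $H$ with a reduced word. By Lemma 3.6, there is an index $i$ such that $(A_i,B_i)$ is a frontier of $H$, and $V_{i+1},V_{i+2}$ are unaffected sets of the left margin. Symmetrically, there is an index $j$ such that $(A_j,B_j)$ is a frontier of $H$, and $V_{j-1},V_j$ are unaffected sets of the right margin.

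Let $M=V_{i+1}\cup\dots\cup V_j$, and let $M'$ be the corresponding set in $G'$, so that $G-M=G'-M'$. Let $T\in\mathcal G$ be the model of the subthread of $G'$ with end sets $A_i$ and $B_j$. Its vertex set is $M'+a+b$. Let $F_0$ be the set of pairs of $F$ disjoint from $M$.

Define a graph $H^\circ$ from $H-M$ by adding two vertices $x$ and $y$ with $N(x)=A_i$ and $N(y)=B_j$. For Rule 5, also remove the edges between $A_i$ and $B_j$.

**Claim 1.** *The graph $H^\circ$ belongs to $\mathcal G$. For Rule 5, the vertices $x$ and $y$ lie in different components of $H^\circ$.*

*Proof.* Let $(X,Y)$ be a split of $H$ with frontier $(A_i,B_i)$.

For Rule 5 we have $B_i\setminus M=B_j$. So $H^\circ$ is the disjoint union of its subgraphs on $(X\setminus M)+x$ and $(Y\setminus M)+y$. Both are isomorphic to induced subgraphs of $H$, with a vertex of $B_j$ in the role of $x$ and a vertex of $A_i$ in the role of $y$.

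For Rule 6 we have $B_i\cup A_j\subseteq M$. Remove $A_i\times B_i$ from $H$ and add $x$. The resulting graph $H_1$ is the disjoint union of $H[Y]$ and a copy of $H[X+z]$, where $z\in B_i$. Hence $H_1\in\mathcal G$.

The pair $(A_j,B_j)$ is still a frontier of $H_1$. Indeed, $A_i$ is disjoint from $A_j\cup B_j$, so no edge of $A_j\times B_j$ was removed, and any path through $x$ can be rerouted through $z$ in $H$. By the same argument as before, removing $A_j\times B_j$ and adding $y$ gives a graph of $\mathcal G$. Deleting $M$ from it yields $H^\circ$. ◇

**Claim 2.** *In the ptolemaic case, if $A_i$ is not a clique of $H$, then $B_i$ is a clique of $H$ and $N_T(a)$ is a clique of $T$. Symmetrically, if $B_j$ is not a clique of $H$, then $N_T(b)$ is a clique of $T$.*

*Proof.* The set $B_i$ is a clique because $H$ has no induced $C_4$. Let $h=i+2$ if $\tau_{i+1}=\mathsf K$, and $h=i+1$ otherwise. Then $\tau_h\ne\mathsf K$. If $h=i+2$, the unaffected set $V_{i+1}\subseteq B_i$ is a clique, and it is complete to the rest of $N_T(a)$. So it suffices to consider the set $U$, defined as $N_T(a)\setminus V_{i+1}$ if $h=i+2$ and as $N_T(a)$ otherwise.

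* If $\tau_h=\mathsf L$, then $V_h$ and $B_h$ are subsets of $B_i$ with no edge between them in $H$. This is impossible.
* If $\tau_h=\mathsf C$, then $U=V_h\subseteq B_i$ is an unaffected clique.
* If $\tau_h=\mathsf R$, then in $T$ the set $U$ is complete to $a$ and to $V_h$, which are non-adjacent. Since $T$ has no induced $C_4$, the set $U$ is a clique. ◇

*Case 1: $x$ and $y$ lie in different components of $H^\circ$.* Let $H_x$ be the component of $x$, and let $H_y$ be the rest of $H^\circ$. Compose $T$ with $H_y$ at $(b,y)$, and the result with $H_x$ at $(a,x)$. We obtain $G'\triangle F_0$. For Rule 5, the edge $ab$ restores the edges between $A_i$ and $B_j$.

In the ptolemaic case, Claim 2 gives the hypothesis of Lemma 2.2 for both compositions. For Rule 5 one more check is needed, since the first composition replaces the neighbour $b$ of $a$ by $B_j$. Here $B_j\subseteq B_i$, so $B_j$ is a clique whenever $A_i$ is not. Hence $F_0$ is a solution for $G'$.

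*Case 2: $x$ and $y$ lie in the same component of $H^\circ$.* Then the rule is Rule 6, and $H-M$ contains a path from $B_j$ to $A_i$. Let $\mathcal N$ be the graph on $A_i\cup M\cup B_j$ formed by the edges of $G$ that meet $M$. Define $\mathcal N'$ from $G'$ and $M'$ in the same way.

Suppose that $\mathcal N-F$ has a path from $A_i$ to $B_j$. We may take its interior in $M$, and then its second vertex lies in $B_i$. Follow the path from this vertex to $B_j$. Then return to $A_i$ through $H-M$, after moving to the required vertex of $B_j$ through a vertex of $A_j$ if necessary. This is a walk of $H$ from $B_i$ to $A_i$. It uses no edge between $A_i$ and $M$, and so avoids $A_i\times B_i$. This contradicts the choice of $i$.

So $F\setminus F_0$ contains an edge cut of $\mathcal N$ separating $A_i$ from $B_j$, of some size $\kappa\le k$. These sets are connected in $\mathcal N$ through the sets with letter $\mathsf C$. Hence $\kappa\ge1$, and in particular the problem permits deletions.

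We claim that $\mathcal N'$ also has such a cut of size at most $\kappa$. In either network, all vertices of an inner set have the same neighbours outside that set. Moving them all to the cheaper side does not increase the size of a cut, so some minimum cut divides no inner set. Each network consists of three parts in series, glued along $V_s$ and $V_t$. Its minimum cut is therefore the smallest of the minimum cuts of these parts. The two outer parts are the same in $\mathcal N$ and $\mathcal N'$. The middle parts have minimum cuts $\lambda$ and $\min\{\lambda,k+1\}$, in some order. As $\kappa\le k$, the claim follows.

Let $F_1$ be the edge set of such a cut $(A_i\cup M_1,\;M_2\cup B_j)$ of $\mathcal N'$. Then $|F_0\cup F_1|\le|F|$. The graph $G'\triangle(F_0\cup F_1)$ is obtained by composing $H^\circ$ with $T[M_1+a]$ at $(x,a)$ and with $T[M_2+b]$ at $(y,b)$. By the two claims and Lemma 2.2, it belongs to $\mathcal G$. ∎

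### 3.4 Bounding the size of a reduced instance

**Theorem 3.9.** *The editing, deletion and completion problems for distance-hereditary graphs, and for ptolemaic graphs, admit kernels with $O(k^3)$ vertices.*

*Proof.* Apply the rules until none applies. Each application decreases the number of vertices. Each can be found and carried out in polynomial time, using Lemma 3.7, a recognition algorithm for $\mathcal G$ and a minimum cut computation. By Lemmas 3.3, 3.4 and 3.8, the reduced instance $(G,k)$ is equivalent to the input.

Assume that it has a solution $F$, and put $H=G\triangle F$. By Rules 3 and 4, every bag has at most $8k+2$ vertices. We show that there are $O(k^2)$ bags. Let $Z$ be the set of bags that are affected or not regular.

**Claim 1.** *$|Z|\le 6k$.*

*Proof.* At most $2k$ bags are affected. By Rule 1, these include every bag of degree zero in $G^*$.

By Observation 3.1, twins of $G^*$ are adjacent, so they form equivalence classes. By the same observation, each class has at most one unaffected member. Hence at most $2k$ unaffected bags have a twin.

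Let $M$ be an unaffected bag of degree one, with neighbour $M'$, and suppose that $M'$ is unaffected too. By Rule 1, $M\cup M'$ is not a component, so $M'$ has a neighbour $z\notin M$. In $H$, the set $M'$ is complete to $z$ and to $M$, which are non-adjacent. In the ptolemaic case, $M'$ is therefore a clique. In both cases Rule 2 applies, a contradiction. So $M'$ is affected. Moreover, $M'$ has only one neighbour of degree one, since two would be non-adjacent twins. Hence at most $2k$ unaffected bags have degree one. ◇

**Claim 2.** *The bags outside $Z$ can be partitioned into the inner sets of at most $2|Z|$ clean regular threads.*

*Proof.* Identify each bag with one of its vertices, and let $H^*$ be the subgraph of $H$ induced by these vertices. It is distance-hereditary, and the vertices outside $Z$ have the same neighbourhoods in $H^*$ as in $G^*$.

Consider a component $J$ of $H^*$ with a vertex outside $Z$. It has at least three vertices. Take a decomposition tree of $J$. If two leaves have a common neighbour in the tree, they form one side of a split. So they are twins, or one of them has degree one. In either case, one of them is in $Z$. It follows that $J$ contains $p\ge2$ vertices of $Z$.

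Take the smallest subtree containing these $p$ leaves. Its leaves and its nodes of degree three divide it into $2p-3$ paths. From every inner node of such a path hangs a subtree with no leaf in $Z$. This subtree is a single leaf, since otherwise it would contain two leaves with a common neighbour. Every vertex of $J$ outside $Z$ is such a hanging leaf.

Let $v_1,\dots,v_m$ be the leaves hanging from one path, in order. The edges of the path give splits $(X_i,Y_i)$ of $J$ for $0\le i\le m$, with $X_i=X_{i-1}+v_i$. As $J$ is connected, each has a frontier $(A_i,B_i)$. For each $i\ge 1$ there are two possibilities.

* No edge joins $X_{i-1}$ to $Y_i$. Then $A_i=B_{i-1}=\{v_i\}$, and we put $\tau_i=\mathsf C$.
* Some edge joins them. Then these edges form the set $A_{i-1}\times(B_{i-1}\setminus\{v_i\})=(A_i\setminus\{v_i\})\times B_i$. Hence $A_i\setminus\{v_i\}=A_{i-1}$ and $B_{i-1}\setminus\{v_i\}=B_i$. The vertex $v_i$ is not isolated. So it lies in both $A_i$ and $B_{i-1}$, in $B_{i-1}$ only, or in $A_i$ only. We put $\tau_i=\mathsf K$, $\mathsf L$ or $\mathsf R$ accordingly.

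In each case the row of the table in Section 3.2 holds. We obtain a thread of $H^*$, and thus of $G^*$. Replacing vertices by their bags gives a regular thread of $G$.

Vertices $a\in A_0$ and $b\in B_m$ of $H^*$ are adjacent if and only if $b\in B_0$, that is, if and only if the word has no $\mathsf C$. As the inner sets are unaffected, the model is an induced subgraph of $H$. So the thread is clean. ◇

**Claim 3.** *A clean regular thread has at most $6\mu+3k+6$ inner sets.*

*Proof.* Suppose that $m\ge6\mu+3k+7$. Rule 5 applies to no subthread, so every $2\mu+1$ consecutive letters include a $\mathsf C$. Choose positions $s\in[\mu+1,3\mu+1]$ and $t\in[m-3\mu,m-\mu]$ of the letter $\mathsf C$. Then $t-s-1\ge m-6\mu-2\ge3k+5$, and Rule 6 applies, a contradiction. ◇

By the three claims, a positive reduced instance has at most
$$(8k+2)\bigl(6k+12k(6\mu+3k+6)\bigr)=O(k^3)$$
vertices. If the reduced graph exceeds this bound, we return the negative instance $(C_5,0)$. Otherwise we return $(G,k)$. ∎

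Trying all sets of at most $k$ pairs in the kernel gives the following.

**Corollary 3.10.** *Each of the six problems can be solved in time $2^{O(k\log k)}+n^{O(1)}$.*

For deletion and editing, the cubic bound is tight for our rules. Take a cycle of length $k+5$, and substitute cliques of size $k+1$ for all its vertices except two adjacent ones. Deleting the edge between these two vertices gives a ptolemaic graph. The disjoint union of $k$ copies is therefore a positive instance. It has $\Omega(k^3)$ vertices, and no rule applies to it.

## 4 Conclusion

We have shown that editing, deletion and completion to distance-hereditary graphs have cubic vertex kernels, which answers the question recorded in [4]. The same bound holds for ptolemaic graphs.

Three questions remain. The first is whether further rules give kernels of nearly quadratic size, as they do for cograph editing [6]. The second is whether the running time in Corollary 3.10 can be made single-exponential in $k$. The third is whether edge modification to graphs of rank-width at most $w$ has a polynomial kernel for $w\ge2$. Lemma 3.6 fails for these classes, since they contain all cycles.

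## References

[1] H.-J. Bandelt and H. M. Mulder. Distance-hereditary graphs. *Journal of Combinatorial Theory, Series B*, 41:182–208, 1986.

[2] S. Bessy, C. Paul, and A. Perez. Polynomial kernels for 3-leaf power graph modification problems. *Discrete Applied Mathematics*, 158:1732–1744, 2010.

[3] L. Cai and Y. Cai. Incompressibility of $H$-free edge modification problems. *Algorithmica*, 71:731–757, 2015.

[4] C. Crespelle, P. G. Drange, F. V. Fomin, and P. A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. *Computer Science Review*, 48:100556, 2023.

[5] C. Crespelle, B. Gras, and A. Perez. Completion to chordal distance-hereditary graphs: a quartic vertex-kernel. In *WG*, 2021.

[6] C. Crespelle, R. Pellerin, and S. Thomassé. A quasi-quadratic vertex-kernel for cograph edge editing. *Discrete Applied Mathematics*, 2024.

[7] W. H. Cunningham. Decomposition of directed graphs. *SIAM Journal on Algebraic and Discrete Methods*, 3:214–228, 1982.

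[8] M. Dumas and A. Perez. An improved kernelization algorithm for Trivially Perfect Editing. In *IPEC*, 2023.

[9] M. Dumas, A. Perez, M. Rocton, and I. Todinca. Polynomial kernels for edge modification problems towards block and strictly chordal graphs. arXiv:2201.13140.

[10] R. Ganian. Thread graphs, linear rank-width and their algorithmic applications. In *IWOCA*, 2010.

[11] S. Guillemot, C. Paul, and A. Perez. On the (non-)existence of polynomial kernels for $P_l$-free edge modification problems. arXiv:1007.4011, 2010. Journal version with F. Havet, *Algorithmica*, 65:900–926, 2013.

[12] E. Howorka. A characterization of ptolemaic graphs. *Journal of Graph Theory*, 5:323–331, 1981.

[13] E. J. Kim and O. Kwon. A polynomial kernel for distance-hereditary vertex deletion. *Algorithmica*, 83, 2021. arXiv:1610.07229.

[14] S. Kratsch and M. Wahlström. Two edge modification problems without polynomial kernels. In *IWPEC*, volume 5917 of *LNCS*, pages 264–275, 2009.

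[15] S. Oum. Rank-width and vertex-minors. *Journal of Combinatorial Theory, Series B*, 95:79–100, 2005.
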